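\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}{Example}
\newtheorem{question}{Question}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}

\def\GL{\operatorname{GL}}
\def\SU{\operatorname{SU}}
\def\U{\operatorname{U}}
\def\Or{\operatorname{O}}
\def\Ad{\operatorname{Ad}}
\def\ad{\operatorname{ad}}
\def\rank{\operatorname{rank}}
\def\vol{\operatorname{vol}}
\def\tr{\operatorname{tr}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\frh}{\mathfrak{h}}
\newcommand{\frk}{\mathfrak{k}}
\newcommand{\frm}{\mathfrak{m}}

\begin{document}

\title[Strong multiplicity one for Laplace spectra]{Strong multiplicity one for Laplace spectra of homogeneous and locally symmetric manifolds}
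\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Laplace spectra of two closed Riemannian manifolds are {\it almost equal} if their multiplicities differ at only finitely many numbers. It is an open problem whether such spectra must be equal. We prove that they are equal when both manifolds are homogeneous and one has Euler characteristic zero. Here the groups and the invariant metrics are arbitrary, and the result also holds on $p$-forms. We prove the same conclusion on functions for any two locally symmetric manifolds and for any two compact naturally reductive spaces. The manifolds are never assumed to be locally isometric. One proof rests on the transcendence of $\pi$, the other on a continuation of the heat kernel to negative time.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Let $M$ be a closed Riemannian manifold. For $\lambda\in\bbC$, let $m_M^p(\lambda)$ be the multiplicity of $\lambda$ as an eigenvalue of the Hodge Laplacian on $p$-forms. The function $m_M^p$ is the {\it $p$-spectrum} of $M$, and $m_M=m_M^0$ is its {\it spectrum}. Suppose that $M=G/H$ is {\it normal homogeneous}, meaning that its metric comes from a biinvariant metric on the compact Lie group $G$. Then
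\[m_M(\lambda)=\sum_{\rho}\dim\rho\cdot\dim\rho^H,\]
where $\rho$ runs over the irreducible representations of $G$ with Casimir eigenvalue $\lambda$. Thus the spectrum is a coarse form of the dimension datum $\rho\mapsto\dim\rho^H$ of Larsen and Pink \cite{LP}.

Yu \cite{Yu} proved that two dimension data in a connected group $G$ coincide as soon as they agree outside a finite set. He also recorded, with a reference to Gordon, the open geometric problem behind this statement. Call two spectra {\it almost equal} if they differ at only finitely many $\lambda$. Must two closed Riemannian manifolds with almost equal spectra be isospectral? The version for plane domains is in Yau's problem list \cite{Yau}. The heat expansion gives a positive answer at once in odd dimensions, and also when the two manifolds have the same heat invariants. The difficulty is to compare even-dimensional manifolds with different local geometry.

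We first treat arbitrary invariant metrics. By a {\it homogeneous quotient} we mean a Riemannian manifold $\Gamma\backslash G/H$, where $G$ is a compact Lie group, $G/H$ is connected and carries any $G$-invariant metric, and $\Gamma\subset G$ is a finite subgroup acting freely on $G/H$. Every closed homogeneous manifold is of this form. So is every closed locally homogeneous manifold with finite fundamental group.

\begin{theorem}\label{T1}
Let $M_i=\Gamma_i\backslash G_i/H_i$ $(i=1,2)$ be homogeneous quotients, and let $0\leq p\leq\dim M_1$. Suppose that their $p$-spectra are almost equal. Then
\[\rank G_1-\rank H_1=\rank G_2-\rank H_2.\]
If moreover $\chi(M_1)=0$, then their $p$-spectra are equal.
\end{theorem}

The condition $\chi(M_1)=0$ is equivalent to $\rank H_1<\rank G_1$ \cite{HS}. In particular, Theorem \ref{T1} applies to every left invariant metric on every compact connected Lie group, although the eigenvalues of such metrics are not known in general. The second theorem allows positive Euler characteristic and non-compact universal covers.

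\begin{theorem}\label{T2}
Let $M_1,M_2$ be closed Riemannian manifolds. Suppose that each of them is locally isometric to some Riemannian product of spaces of the following kinds:
\begin{enumerate}
\item[(a)] compact normal homogeneous spaces;
\item[(b)] symmetric spaces of non-compact type;
\item[(c)] simply connected nilpotent Lie groups of step at most two, with any left invariant metric.
\end{enumerate}
If the spectra of $M_1$ and $M_2$ are almost equal, then they are equal.
\end{theorem}

The two products need not be the same. The following statement combines both theorems.

\begin{corollary}\label{C3}
Almost equal spectra are equal for any two closed locally symmetric manifolds, and for any two compact naturally reductive homogeneous spaces.
\end{corollary}

Most earlier results fix the ambient group or the universal cover. This is so in the work of Bhagwat and Rajan \cite{BR} on uniform lattices, of Kelmer \cite{Ke} on hyperbolic manifolds, of Lauret and Miatello \cite{LM} on finite subgroups of a compact group, and in \cite{Yu}. The odd-dimensional argument appears in \cite{AP}. The closest result is due to Pujahari and Satpathy \cite{PS}. They treat quotients of one symmetric space of non-positive curvature. They also treat quotients of two classical irreducible spaces of non-compact type with their standard metrics, apart from three pairs of families and some small parameters. Their method is to show that the two universal covers coincide. No such method can prove our theorems, since the classes above contain isospectral manifolds that are not locally isometric (\cite{AYY}, \cite{Go}, \cite{Sch}). The first assertion of Theorem \ref{T1} seems to be new even for isospectral manifolds. For compact Lie groups with generic biinvariant metrics, Sutton \cite{Su} showed that the spectrum determines the rank.

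For Theorem \ref{T1} we apply a field automorphism of $\bbC$ that moves $\pi$. It takes an invariant metric to another one and acts on the eigenvalues. It acts on the heat invariants in the same way, except for a factor that records $\rank G-\rank H$. For Theorem \ref{T2} we continue the heat kernel, up to an exponentially small error, to the upper half-plane of the time variable. The exceptional multiplicities then become mean values along a vertical line, and these vanish. In case (a) we use two known ideas: Avramidi's expression of heat coefficients by a Gaussian integral over the isotropy algebra \cite{Av}, and Flensted-Jensen's passage to the complexified group \cite{FJ}.

We do not settle the problem for arbitrary closed manifolds. For the spectra of two closed homogeneous manifolds one case remains: both have positive Euler characteristic and at least one metric is not normal.

\smallskip

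\noindent{\it Notation and conventions.} Closed manifolds are connected and of positive dimension. Laplacians are non-negative. The heat trace is
\[\Theta_M^p(t)=\sum_\lambda m_M^p(\lambda)e^{-\lambda t},\qquad\Theta_M=\Theta_M^0.\]
For a homogeneous Riemannian manifold $X$, let $p_X(t)$ be the value of its heat kernel on the diagonal. A function of $t>0$ is {\it exponentially small} if it is $O(e^{-\epsilon/t})$ as $t\downarrow0$ for some $\epsilon>0$. The letter $C$ denotes a positive constant that may change from line to line. Finally, $k$ is the field of real algebraic numbers.

\section{Heat invariants and heat kernels}\label{S:heat}

This section lists the known facts that we need.

\begin{lemma}[\cite{Gi}, \cite{CGT}]\label{L:heat}
Let $M$ be a closed Riemannian manifold of dimension $n$.
\begin{enumerate}
\item[(i)] As $t\downarrow0$,
\[\Theta_M^p(t)\sim\sum_{j\geq0}a_j^p(M)\,t^{j-n/2},\qquad a_j^p(M)=(4\pi)^{-n/2}\int_Mu_j^p.\]
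Here $u_0^p=\binom np$. Each $u_j^p$ is a universal polynomial with rational coefficients in the components, in an orthonormal frame, of the curvature tensor and its covariant derivatives.
\item[(ii)] If $M$ is locally isometric to a homogeneous space $X$, then $\Theta_M(t)-\vol(M)p_X(t)$ is exponentially small.
\end{enumerate}
\end{lemma}

The coefficients in (i) are rational because the transport equations for the parametrix are solved by rational operations on Taylor series in normal coordinates. Part (ii) follows from finite propagation speed.

Let $K$ be a compact connected Lie group with a biinvariant metric and a maximal torus $T$. Regard the roots $\alpha$ as real linear forms on the Lie algebra of $T$, and let $\rho_K$ be half the sum of the positive ones. Let $j_\frk$ be the invariant entire function on $\frk_\bbC$ given on the Lie algebra of $T$ by
\[j_\frk(Y)=\prod_{\alpha>0}\frac{\sin(\alpha(Y)/2)}{\alpha(Y)/2}.\]
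Its square is the Jacobian of $\exp:\frk\to K$. Give $K_\bbC/K$ the invariant metric for which $Y\mapsto\exp(iY/2)K$ is the Riemannian exponential map. The Jacobian of this map is $j_\frk(iY)^2$.

\begin{lemma}[\cite{Ma}, \cite{Ko}, \cite{Fe}, \cite{Ga}]\label{L:group}
Put $d=\dim K$.
\begin{enumerate}
\item[(i)] $\vol K=\vol T\cdot\prod_{\alpha>0}2\pi/(\alpha,\rho_K)$.
\item[(ii)] $24|\rho_K|^2=\sum_{a,b}|[e_a,e_b]|^2$ for an orthonormal basis $(e_a)$ of $\frk$.
\item[(iii)] For small $\delta>0$ and $|Y|\leq\delta$, the heat kernel of $K$ at $\exp Y$ equals
\[(4\pi t)^{-d/2}e^{|\rho_K|^2t}j_\frk(Y)^{-1}e^{-|Y|^2/4t}\]
up to a uniformly exponentially small error. Outside this ball it is uniformly exponentially small.
\item[(iv)] The heat kernel of $K_\bbC/K$ at time $s$, viewed as a $K$-biinvariant function on $K_\bbC$, is
\[q_s^K(\exp(iY/2))=(4\pi s)^{-d/2}e^{-|\rho_K|^2s}j_\frk(iY)^{-1}e^{-|Y|^2/4s}.\]
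It has total mass one.
\end{enumerate}
\end{lemma}

Next let $X$ be a symmetric space of non-compact type, with Cartan subspace $\mathfrak a$, root multiplicities $m_\alpha$ and weighted half sum of positive roots $\rho$. The spherical Plancherel theorem and the Gindikin--Karpelevich formula \cite[Chapter IV]{He} give
\begin{equation}\label{E:sym}
p_X(t)=Ce^{-|\rho|^2t}\int_{\mathfrak a^*}\prod_\alpha\psi_\alpha\Big(\frac{(\xi,\alpha)}{(\alpha,\alpha)}\Big)e^{-t|\xi|^2}\,d\xi.
\end{equation}
The product is over the indivisible positive roots, and
\[\psi_\alpha(x)=\prod_{\pm}\frac{\Gamma\big(\frac12(\frac12m_\alpha+1\pm ix)\big)\,\Gamma\big(\frac12(\frac12m_\alpha+m_{2\alpha}\pm ix)\big)}{\Gamma(\pm ix)}.\]

Finally let $X$ be a simply connected nilpotent Lie group of step at most two with a left invariant metric. Let $\mathfrak z$ be the center of its Lie algebra, and put $\mathfrak v=\mathfrak z^\perp$. For $\xi\in\mathfrak z$, let $\pm i\mu_j(\xi)$, with $\mu_j(\xi)>0$, be the non-zero eigenvalues of the skew form $(\xi,[\cdot,\cdot])$ on $\mathfrak v$. The Fourier transform along $\mathfrak z$ turns the Laplacian into $|\xi|^2$ plus the Laplacian of a constant magnetic field on $\mathfrak v$. Mehler's formula, followed by the substitution $Y=t\xi$, gives (compare \cite{Gav})
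\begin{equation}\label{E:nil}
p_X(t)=Ct^{-\frac12\dim\mathfrak v-\dim\mathfrak z}\int_{\mathfrak z}\prod_j\frac{\mu_j(Y)}{\sinh\mu_j(Y)}\,e^{-|Y|^2/t}\,dY.
\end{equation}

\section{Galois conjugates of a homogeneous metric}\label{S:Galois}

A closed subgroup $K\subset\Or(N)$ is {\it defined over $k$} if it is the zero set, among real matrices, of polynomials with coefficients in $k$. By the Tarski--Seidenberg principle \cite[Chapter 5]{BCR}, a non-empty real set defined by a first order formula with parameters in $k$ contains a $k$-point. Hence $K(k)$ is dense in $K$, and the ideal of $K$ is spanned by polynomials over $k$. It follows that $\frk$ has a basis of matrices over $k$, and that the algebra of polynomial functions on $K$ satisfies $\bbC[K]=k[K]\otimes_k\bbC$.

\begin{lemma}\label{L:model}
If $K\subset\Or(N)$ is defined over $k$, then every closed subgroup $L\subset K$ has a $K$-conjugate defined over $k$.
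\end{lemma}

\begin{proof}
A compact linear group is real algebraic, so $L$ is the zero set of a polynomial $f\geq0$. Averaging over left translations, we may assume that $f$ is $L$-invariant. Its stabilizer in $K$ preserves its zero set, and so equals $L$.

Let $W$ be the space of real polynomials of degree at most $\deg f$. The linear action of $K$ on $W$ has finitely many orbit types \cite[Chapter IV]{Br}, say $s$. The $s$-tuples in $W$ with pairwise non-conjugate stabilizers form a non-empty set defined by a first order formula over $k$. Choose such a tuple over $k$. All orbit types occur in it, so one of its members has a stabilizer conjugate to $L$. This stabilizer is defined over $k$.
\end{proof}

Equip $\mathfrak o(N)$ with the inner product $-\frac12\tr(YY')$. It induces a biinvariant metric on every closed subgroup of $\Or(N)$.

\begin{lemma}\label{L:volume}
A closed subgroup $K\subset\Or(N)$ has volume in $\pi^{(\dim K+\rank K)/2}\,k^\times$.
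\end{lemma}

\begin{proof}
We may assume that $K$ is connected. A maximal torus $T$ is conjugate to a subtorus of the standard torus of $\Or(N)$. Hence the lattice $(2\pi)^{-1}\ker(\exp)$ of $T$ has an integral Gram matrix, and $\vol T\in\pi^{\rank K}k^\times$. The roots take integer values on this lattice, so each $(\alpha,\rho_K)$ is rational. There are $(\dim K-\rank K)/2$ positive roots. Now apply Lemma \ref{L:group}(i).
\end{proof}

Let $M=\Gamma\backslash G/H$ be a homogeneous quotient. Put $n=\dim M$ and $r=\rank G-\rank H$. Embed $G$ in some $\Or(N)$. Apply Lemma \ref{L:model} first to $G\subset\Or(N)$, and then to $H\subset G$ and $\Gamma\subset G$. These conjugations do not change the isometry class of $M$, so we may assume that $G$, $H$ and $\Gamma$ are defined over $k$.

Choose an orthonormal basis $Y_1,\dots,Y_n$ of $\frm=\frh^\perp\subset\frg$ consisting of matrices over $k$. Call $A\in\GL(n,\bbR)$ {\it admissible} if $\det A>0$ and
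\begin{equation}\label{E:adm}
\Ad(h)AA^{T}\Ad(h)^{T}=AA^{T}\qquad(h\in H),
\end{equation}
where $\Ad(h)$ is written in the basis $(Y_i)$. The inner product on $\frm$ with orthonormal basis $Z_j=\sum_iA_{ij}Y_i$ is then $H$-invariant. Write $M_A$ for $\Gamma\backslash G/H$ with the resulting metric. Every invariant metric arises in this way.

\begin{proposition}\label{P:Galois}
Let $A$ be admissible. Let $\sigma$ be an automorphism of $\bbC$ over $k$ such that $\sigma(A)$ is real and has positive determinant. Put $\kappa=\sigma(\sqrt\pi)/\sqrt\pi$. Then $\sigma(A)$ is admissible, and for all $p$, $\lambda$ and $j$,
\[m^p_{M_{\sigma(A)}}(\sigma(\lambda))=m^p_{M_A}(\lambda),\qquad
\sigma\big(a_j^p(M_A)\big)=\kappa^r\,a_j^p(M_{\sigma(A)}).\]
\end{proposition}

\begin{proof}
It suffices to impose \eqref{E:adm} for $h\in H(k)$, and these equations have coefficients in $k$. So $\sigma(A)$ is admissible.

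Let $\mathcal R$ be the $k$-algebra of polynomials in the entries of $A$ and in $(\det A)^{-1}$, with $A$ regarded as a variable. Identify tensor fields on $G/H$ with $H$-equivariant functions $f$ on $G$. By Nomizu's formula, the Levi-Civita connection is $\nabla_Yf=Yf+\Lambda(Y)f$ for $Y\in\frm$, where
\[2\langle\Lambda(Y)Y',Y''\rangle=\langle[Y,Y']_\frm,Y''\rangle-\langle[Y',Y'']_\frm,Y\rangle+\langle[Y'',Y]_\frm,Y'\rangle.\]
Its curvature is
\[R(Y,Y')=[\Lambda(Y),\Lambda(Y')]-\Lambda([Y,Y']_\frm)-\ad[Y,Y']_\frh.\]
Thus the components of $\Lambda$, of $R$ and of all covariant derivatives of $R$ lie in $\mathcal R$, in either of the bases $(Y_i)$ and $(Z_j)$. We have $d=\sum Z_j^*\wedge\nabla_{Z_j}$ and $d^*=-\sum\iota_{Z_j}\nabla_{Z_j}$. So the Hodge Laplacian $\Delta_A$ is a polynomial in the left invariant vector fields $Y_i$, with matrix coefficients over $\mathcal R$.

An eigenform on $M_A$ lifts to an eigenform on $G/H$, whose $G$-translates span a finite-dimensional space. Such functions on $G$ are polynomial. Hence all eigenforms lie in
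\[\mathcal A^p=\big(\bbC[G]\otimes_\bbR\textstyle\bigwedge^p\frm^*\big)^{\Gamma\times H}.\]
Invariance may be tested on $\Gamma(k)\times H(k)$. Therefore $\sigma$, acting on coefficients, is a semilinear bijection of $\mathcal A^p$. The vector fields $Y_i$ preserve $k[G]$, so $\sigma\circ\Delta_A=\Delta_{\sigma(A)}\circ\sigma$ on $\mathcal A^p$. This proves the first identity.

By Lemma \ref{L:volume},
\[\vol M_A=\frac{\vol G}{|\Gamma|\vol H\det A}\in\frac{\pi^{(n+r)/2}}{\det A}\,k^\times.\]
The densities $u_j^p$ are constant on $M_A$, and by Lemma \ref{L:heat}(i) they lie in $\mathcal R$. Hence $a_j^p(M_A)=\pi^{r/2}F_j(A)$ for some $F_j\in\mathcal R$. Applying $\sigma$ gives the second identity.
\end{proof}

\begin{lemma}\label{L:sigma}
Let $S\subset\bbR$ be a finite set containing $\sqrt\pi$. There is an automorphism $\sigma$ of $\bbC$ over $k$ such that $\sigma(\sqrt\pi)\neq\sqrt\pi$ and such that, for every $s\in S$, the number $\sigma(s)$ is real and has the same sign as $s$.
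\end{lemma}

\begin{proof}
By Lindemann's theorem, the field $F=k(S)$ has a transcendence basis $x=(x_1,\dots,x_m)$ over $k$ with $x_1=\sqrt\pi$. Write $F=k(x)(y)$, and let $f(x,Y)$ be the minimal polynomial of $y$ over $k(x)$. Choose $x'\in\bbR^m$ close to $x$, with coordinates algebraically independent over $k$ and with $x_1'\neq x_1$. Since $y$ is a simple root, $f(x',Y)$ has a real root $y'$ close to $y$.

The assignment $(x,y)\mapsto(x',y')$ defines an embedding $F\to\bbR$ over $k$. If $x'$ is close enough to $x$, it preserves the signs of the elements of $S$. Both $F$ and its image are countable, so the embedding extends to an automorphism of $\bbC$.
\end{proof}

\section{Continuation of the heat kernel to the upper half-plane}\label{S:continuation}

Put $\Omega=\{t\neq0:0\leq\arg t\leq\pi\}$. Call a function on $\Omega$ {\it moderate} if it is continuous, holomorphic in the interior, and $O(|t|^{-N})$ as $t\to0$ for some integer $N$. A {\it continuation} of $p_X$ is a moderate function $P$ such that $P(t)-p_X(t)$ is exponentially small. A product of continuations of $p_X$ and $p_{X'}$ is a continuation of $p_{X\times X'}$. The following classical uniqueness principle shows that $p_X$ has at most one continuation.

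\begin{lemma}\label{L:unique}
A moderate function $f$ that is exponentially small on the positive axis vanishes identically.
\end{lemma}

\begin{proof}
The function $g(t)=t^{N+1}f(t)$ is continuous on the closed upper unit half-disc, and $\int_0^{1/2}\log|g(t)|\,dt=-\infty$. A conformal map from the half-disc onto the disc extends conformally across $(-1,1)$. The boundary values of a non-zero bounded holomorphic function on the disc have integrable logarithm. Hence $g=0$.
\end{proof}

We construct continuations by rotating a ray of integration. For a function $\Phi$ on a Euclidean space $V$ of dimension $v\geq1$, put
\[\beta(z)=\int_{|\omega|=1}\Phi(z\omega)\,d\omega\qquad(z>0).\]
Suppose that $\beta$ extends holomorphically to a sector, with $|\beta(z)|\leq Ce^{C|z|}$ on each closed subsector. For a direction $\theta$ in this sector with $|\arg w+2\theta|<\pi/2$, define
\[I_\Phi(w)=\int_0^{\infty e^{i\theta}}\beta(z)e^{-wz^2}z^{v-1}\,dz.\]
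By Cauchy's theorem, $I_\Phi$ is independent of $\theta$ and holomorphic in $w$ on the Riemann surface of the logarithm. For $\theta=0$ it equals $\int_V\Phi(Y)e^{-w|Y|^2}dY$. If $|\arg w+2\theta|\leq\pi/4$, then
\begin{equation}\label{E:ray}
|I_\Phi(w)|\leq\int_0^\infty|\beta(xe^{i\theta})|\,e^{-|w|x^2/2}x^{v-1}\,dx.
\end{equation}

\begin{lemma}\label{L:noncompact}
Let $X$ be of kind {\rm(b)} or {\rm(c)} in Theorem \ref{T2}, with $n=\dim X>0$. Then $p_X$ has a continuation $P$, and $P(-1+i\tau)\to0$ as $\tau\to+\infty$.
\end{lemma}

\begin{proof}
In case (b), let $\Phi$ be the product in \eqref{E:sym}. Each $\psi_\alpha$ is even and meromorphic, and its poles are non-zero and purely imaginary. Stirling's formula gives
\[|\psi_\alpha(x)|\leq C(1+|x|)^{m_\alpha+m_{2\alpha}}\]
on closed subsectors of $\operatorname{Re}x>0$. So $\beta$ is holomorphic for $\operatorname{Re}z>0$ and is bounded by $C(1+|z|)^{n-\ell}$ on closed subsectors, where $\ell=\dim\mathfrak a\geq1$. Put $P(t)=Ce^{-|\rho|^2t}I_\Phi(t)$, with the constant of \eqref{E:sym}. Then $P=p_X$ on the positive axis. Taking $\theta=-\frac38\arg t$ in \eqref{E:ray}, we get
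\[|P(t)|\leq Ce^{-|\rho|^2\operatorname{Re}t}\big(|t|^{-\ell/2}+|t|^{-n/2}\big)\qquad(t\in\Omega).\]

In case (c), let $\Phi$ be the product in \eqref{E:nil}. The $\mu_j$ are homogeneous of degree one. The function $x/\sinh x$ is holomorphic for $\operatorname{Re}x>0$ and bounded on closed subsectors, so the same holds for $\beta$. Define $P$ by replacing the integral in \eqref{E:nil} with $I_\Phi(1/t)$. Taking $\theta=\frac38\arg t$ in \eqref{E:ray}, we get $|P(t)|\leq C|t|^{-n/2}$ on $\Omega$.

In both cases the estimate proves the two assertions.
\end{proof}

For a compact space the continuation is not the heat kernel itself. On the negative axis it is an integral over the complexified isotropy group.

\begin{proposition}\label{P:compact}
Let $X=G/H$ be a normal homogeneous space of dimension $n>0$, with $G$ and $H$ compact and connected. Then $p_X$ has a continuation $P$. Moreover, there is a positive measure $\nu$ on $(0,\infty)$ such that
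\[P(t)=i^{-n}\int_0^\infty e^{tx}\,d\nu(x)\qquad(t\in\Omega,\ \operatorname{Re}t<0),\]
and this integral converges absolutely.
\end{proposition}

\begin{proof}
Put $d=\dim G$, and put $\Phi=j_\frh^2/j_\frg$ on $\frh$. If $\frh=0$, read $I_\Phi$ and all Gaussian integrals over $\frh$ as $1$.

\smallskip

{\it Step 1: the continuation.} The map $G\to X$ is a Riemannian submersion with totally geodesic fibres. Hence $p_X(t)$ is the integral over $H$ of the heat kernel of $G$. By Lemma \ref{L:group}(iii), up to an exponentially small error it equals
\begin{equation}\label{E:local}
(4\pi t)^{-d/2}e^{|\rho_G|^2t}\int_{Y\in\frh,\ |Y|<\delta}\Phi(Y)e^{-|Y|^2/4t}\,dY.
\end{equation}
For a unit vector $\omega\in\frh$, the function $1/j_\frg(z\omega)$ is a product of factors $cz/\sin(cz)$ with $c$ real and bounded uniformly in $\omega$. These factors are uniformly bounded on closed subsectors of $\operatorname{Im}z>0$. Also $|j_\frh(z\omega)|\leq e^{C|z|}$. So, for small $\delta$, the function $\beta$ is holomorphic on the union of $\{|z|<2\delta\}$ and $\{\operatorname{Im}z>0\}$, and it has the required growth. Put
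\[P(t)=(4\pi t)^{-d/2}e^{|\rho_G|^2t}I_\Phi(1/4t).\]
Taking $\theta=\frac\pi8+\frac38\arg t$, we see that $P$ is holomorphic on a neighbourhood of $\Omega$. It is moderate by \eqref{E:ray}.

Let $t>0$, and write \eqref{E:local} in polar coordinates. Deform the segment $[0,\delta]$ into the segment $[0,\delta e^{i\pi/8}]$ followed by a circular arc. On this arc, and on the rest of the ray $\arg z=\pi/8$, we have $\operatorname{Re}z^2\geq|z|^2/2\geq\delta^2/2$. Both pieces make exponentially small contributions. Thus $P$ is a continuation of $p_X$.

\smallskip

{\it Step 2: positivity at negative time.} For $t=-s<0$, take $\theta=\pi/2$. This gives $P(-s)=i^{-n}Q(s)$, where
\[Q(s)=(4\pi s)^{-d/2}e^{-|\rho_G|^2s}\int_\frh\frac{j_\frh(iY)^2}{j_\frg(iY)}\,e^{-|Y|^2/4s}\,dY.\]
The group $H_\bbC=\exp(i\frh)H$ is closed in $G_\bbC$, and both groups are unimodular. The invariant measure on $H_\bbC/H$ is $j_\frh(iY)^2dY$. So Lemma \ref{L:group}(iv) shows that, for a suitable Haar measure,
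\[Q(s)=\int_{H_\bbC}q_s^G(h)\,dh.\]
Put $F_s(x)=\int_{H_\bbC}q_s^G(hx)\,dh$ for $x\in G_\bbC$. The semigroup law and the symmetry $q_s^G(x^{-1})=q_s^G(x)$ give
\[q^G_{s+s'}(h)=\int_{G_\bbC}q_s^G(hx)\,q_{s'}^G(x)\,dx.\]
All the functions here are positive, so Tonelli's theorem yields
\[Q(s+s')=\int_{G_\bbC}F_s(x)\,q_{s'}^G(x)\,dx=\int_{H_\bbC\backslash G_\bbC}F_s(x)F_{s'}(x)\,dx.\]
Hence the kernel $Q(s+s')$ is positive semidefinite. By Widder's theorem \cite[Chapter VI, Theorem 21]{Wi}, a continuous function on $(0,\infty)$ with this property has the form
\[Q(s)=\int_\bbR e^{-sx}\,d\nu(x)\]
for a positive measure $\nu$.

\smallskip

{\it Step 3: the support of $\nu$.} For $Y\in\frh$, the eigenvalues of $\ad Y$ on $\frh$ occur among its eigenvalues on $\frg$. Since $\sinh x/x\geq1$ for real $x$, we have $j_\frh(iY)\leq j_\frg(iY)$. As $q_s^H$ has total mass one, it follows that
\begin{align*}
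Q(s)&\leq(4\pi s)^{-d/2}e^{-|\rho_G|^2s}\int_\frh j_\frh(iY)e^{-|Y|^2/4s}\,dY\\
&=(4\pi s)^{-n/2}e^{(|\rho_H|^2-|\rho_G|^2)s}.
\end{align*}
Lemma \ref{L:group}(ii), applied to an orthonormal basis of $\frg$ extending one of $\frh$, gives $|\rho_H|\leq|\rho_G|$. So $Q(s)\to0$ as $s\to\infty$. But $\nu((-\infty,0])\leq Q(s)$ for every $s>0$, and therefore $\nu((-\infty,0])=0$. The formula for $P$ now holds on the negative axis. It extends to $\operatorname{Re}t<0$ by analyticity.
\end{proof}

\begin{lemma}\label{L:mean}
Let $X$ be a product of positive dimension as in Theorem \ref{T2}, in which the groups defining the factors of kind {\rm(a)} are connected. Then $p_X$ has a continuation $P$, and for every $\lambda\geq0$,
\[\lim_{T\to\infty}\frac1T\int_0^TP(-1+i\tau)e^{i\lambda\tau}\,d\tau=0.\]
\end{lemma}

\begin{proof}
Combine the factors of kind (a) into a single normal homogeneous space, and let $P$ be the product of the continuations constructed above. The continuation of the compact factor is bounded by $Q(1)$ on the line $\operatorname{Re}t=-1$. If $X$ has a non-compact factor, then $P(-1+i\tau)\to0$ by Lemma \ref{L:noncompact}, and the assertion follows. If $X$ is compact, apply dominated convergence to the finite measure $e^{-x}d\nu(x)$. The limit equals $i^{-n}e^\lambda\nu(\{-\lambda\})$, which is zero.
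\end{proof}

\section{Closed manifolds with almost equal spectra}\label{S:main}

Let $M_1,M_2$ be closed manifolds whose $p$-spectra are almost equal, where $0\leq p\leq\dim M_1$. Put $d_\lambda=m_{M_1}^p(\lambda)-m_{M_2}^p(\lambda)$. The {\it exceptional trace}
\[E(t)=\Theta^p_{M_1}(t)-\Theta^p_{M_2}(t)=\sum_{\lambda\geq0}d_\lambda e^{-\lambda t}\]
is a finite sum, and hence an entire function. Its Taylor coefficients are
\begin{equation}\label{E:Taylor}
e_l=\frac1{l!}\sum_\lambda d_\lambda(-\lambda)^l\qquad(l\geq0).
\end{equation}
The two $p$-spectra are equal exactly when all the $e_l$ vanish. Set $a_j^p=0$ when $j$ is not an integer.

\begin{lemma}\label{L:compare}
The manifolds $M_1$ and $M_2$ have the same dimension $n$. Moreover,
\[a_0^p(M_1)=a_0^p(M_2)\neq0,\qquad e_l=a^p_{l+n/2}(M_1)-a^p_{l+n/2}(M_2).\]
\end{lemma}

\begin{proof}
Compare the Taylor series of $E$ with the two expansions in Lemma \ref{L:heat}(i). Since $E$ is bounded near $0$, their leading terms must cancel. The coefficients of $t^l$ give the last formula.
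\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Put $r_i=\rank G_i-\rank H_i$, and describe the metric of $M_i$ by an admissible matrix $A_i$ as in Section \ref{S:Galois}. Apply Lemma \ref{L:sigma} to the set consisting of $\sqrt\pi$, the entries of $A_1$ and $A_2$, and their determinants. Then $\kappa=\sigma(\sqrt\pi)/\sqrt\pi$ is positive and different from $1$. Let $M_i'$ be the homogeneous quotient defined by $\sigma(A_i)$.

By Proposition \ref{P:Galois}, the $p$-spectra of $M_1'$ and $M_2'$ are almost equal, with exceptional trace $\sum_\lambda d_\lambda e^{-\sigma(\lambda)t}$. The $d_\lambda$ are integers. So by \eqref{E:Taylor} the Taylor coefficients of this trace are $\sigma(e_l)$.

Apply $\sigma$ to the identity $a_0^p(M_1)=a_0^p(M_2)$. This gives
\[\kappa^{r_1}a_0^p(M_1')=\kappa^{r_2}a_0^p(M_2').\]
Lemma \ref{L:compare}, applied to $M_1'$ and $M_2'$, says that $a_0^p(M_1')=a_0^p(M_2')\neq0$. Hence $r_1=r_2$. Call this number $r$.

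Now apply $\sigma$ to the formula for $e_l$ in Lemma \ref{L:compare}, and then use the same lemma for $M_1'$ and $M_2'$. We obtain
\[\sigma(e_l)=\kappa^r\big(a^p_{l+n/2}(M_1')-a^p_{l+n/2}(M_2')\big)=\kappa^r\sigma(e_l).\]
If $\chi(M_1)=0$, then $\chi(G_1/H_1)=0$, and so $r>0$ by the theorem of Hopf and Samelson \cite{HS}. Thus $\kappa^r\neq1$, and $e_l=0$ for all $l$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $M_i$ be locally isometric to the product $X_i$. Passing to identity components in the factors of kind (a) does not change the local geometry, so we may assume that their groups are connected. Let $P_i$ be the continuation of $p_{X_i}$ given by Lemma \ref{L:mean}. The function
\[\vol(M_1)P_1-\vol(M_2)P_2-E\]
is moderate, and by Lemma \ref{L:heat}(ii) it is exponentially small on the positive axis. By Lemma \ref{L:unique} it vanishes on $\Omega$. For every $\lambda\geq0$, Lemma \ref{L:mean} now gives
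\[d_\lambda e^\lambda=\lim_{T\to\infty}\frac1T\int_0^TE(-1+i\tau)e^{i\lambda\tau}\,d\tau=0.\qedhere\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{C3}]
The universal cover of a closed locally symmetric manifold is the product of a Euclidean space, a symmetric space of non-compact type and a symmetric space of compact type. The last factor is normal homogeneous, so Theorem \ref{T2} applies.

Let $M_1,M_2$ be compact naturally reductive spaces. If one of them has Euler characteristic zero, use Theorem \ref{T1}. Otherwise it suffices, by Theorem \ref{T2}, to recall why a compact naturally reductive space $M$ with $\chi(M)\neq0$ is normal.

By a theorem of Kostant \cite[Theorem 4]{DZ}, we can write $M=G/H$ with $G$ connected and effective, so that the metric is the restriction to $\frm=\frh^\perp$ of a non-degenerate invariant symmetric form $B$ on $\frg$. The closure $\bar G$ of $G$ in the isometry group is compact. By \cite{HS}, its isotropy group contains a maximal torus, and hence contains the center. So the center is trivial and $\bar G$ is semisimple. Then $\bar\frg=[\bar\frg,\bar\frg]\subset\frg$, and $G=\bar G$.

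Since $\frh$ has maximal rank, both $\frh$ and $\frm$ split along the simple ideals of $\frg$. Each ideal meets $\frm$ non-trivially, because the action is effective. On each ideal $B$ is a multiple of the Killing form, and $B$ is positive on $\frm$. Therefore $B$ is positive definite, and the metric is normal.
\end{proof}

In equal rank the conclusion fails for invariant operators of Laplace type on line bundles. So the positivity argument of Proposition \ref{P:compact}, which is specific to functions, cannot be replaced by an argument valid for all such operators.

\begin{example}\label{Ex:monopole}
On $S^2=\SU(2)/\U(1)$, let $L_j$ be the homogeneous line bundle of weight $2j$, where $j\geq0$ is an integer. The Casimir operator on sections of $L_j$ is of Laplace type. By Frobenius reciprocity, its eigenvalues are the numbers $l(l+1)$ with $l\geq j$ an integer, with multiplicities $2l+1$. Thus the spectra on $L_j$ and $L_{j+1}$ differ exactly at $j(j+1)$.
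\end{example}

\begin{question}\label{Q:equalrank}
Let $G/H$ be a compact homogeneous space with $\rank H=\rank G$, equipped with an arbitrary invariant metric. Does $p_{G/H}$ have a continuation with the property in Lemma \ref{L:mean}?
\end{question}

Together with Theorem \ref{T1} and the proof of Theorem \ref{T2}, a positive answer would show that almost equal spectra are equal for all pairs of closed homogeneous Riemannian manifolds.

\begin{thebibliography}{99}

\bibitem{AP} C.~L.~Aldana, C.~Perez, {\it On quasi-isospectrality of potentials and Riemannian manifolds}, arXiv:2202.06110.

\bibitem{AYY} J.~An, J.-K.~Yu, J.~Yu, {\it On the dimension datum of a subgroup and its application to isospectral manifolds}, J. Differential Geom. {\bf 94} (2013), 59--85.

\bibitem{Av} I.~G.~Avramidi, {\it A new algebraic approach for calculating the heat kernel in quantum gravity}, J. Math. Phys. {\bf 37} (1996), 374--394.

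\bibitem{BR} C.~Bhagwat, C.~S.~Rajan, {\it On a spectral analog of the strong multiplicity one theorem}, Int. Math. Res. Not. (2011), 4059--4073.

\bibitem{BCR} J.~Bochnak, M.~Coste, M.-F.~Roy, {\it Real algebraic geometry}, Springer, 1998.

\bibitem{Br} G.~E.~Bredon, {\it Introduction to compact transformation groups}, Academic Press, 1972.

\bibitem{CGT} J.~Cheeger, M.~Gromov, M.~Taylor, {\it Finite propagation speed, kernel estimates for functions of the Laplace operator, and the geometry of complete Riemannian manifolds}, J. Differential Geom. {\bf 17} (1982), 15--53.

\bibitem{DZ} J.~E.~D'Atri, W.~Ziller, {\it Naturally reductive metrics and Einstein metrics on compact Lie groups}, Mem. Amer. Math. Soc. {\bf 18} (1979), no.~215.

\bibitem{Fe} H.~D.~Fegan, {\it The fundamental solution of the heat equation on a compact Lie group}, J. Differential Geom. {\bf 18} (1983), 659--668.

\bibitem{FJ} M.~Flensted-Jensen, {\it Spherical functions on a real semisimple Lie group. A method of reduction to the complex case}, J. Funct. Anal. {\bf 30} (1978), 106--146.

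\bibitem{Ga} R.~Gangolli, {\it Asymptotic behavior of spectra of compact quotients of certain symmetric spaces}, Acta Math. {\bf 121} (1968), 151--192.

\bibitem{Gav} B.~Gaveau, {\it Principe de moindre action, propagation de la chaleur et estim\'ees sous elliptiques sur certains groupes nilpotents}, Acta Math. {\bf 139} (1977), 95--153.

\bibitem{Gi} P.~B.~Gilkey, {\it Invariance theory, the heat equation, and the Atiyah--Singer index theorem}, 2nd ed., CRC Press, 1995.

\bibitem{Go} C.~S.~Gordon, {\it Isospectral closed Riemannian manifolds which are not locally isometric}, J. Differential Geom. {\bf 37} (1993), 639--649.

\bibitem{He} S.~Helgason, {\it Groups and geometric analysis}, Academic Press, 1984.

\bibitem{HS} H.~Hopf, H.~Samelson, {\it Ein Satz \"uber die Wirkungsr\"aume geschlossener Liescher Gruppen}, Comment. Math. Helv. {\bf 13} (1941), 240--251.

\bibitem{Ke} D.~Kelmer, {\it A refinement of strong multiplicity one for spectra of hyperbolic manifolds}, Trans. Amer. Math. Soc. {\bf 366} (2014), 5925--5961.

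\bibitem{Ko} B.~Kostant, {\it A cubic Dirac operator and the emergence of Euler number multiplets of representations for equal rank subgroups}, Duke Math. J. {\bf 100} (1999), 447--501.

\bibitem{LP} M.~Larsen, R.~Pink, {\it Determining representations from invariant dimensions}, Invent. Math. {\bf 102} (1990), 377--398.

\bibitem{LM} E.~A.~Lauret, R.~J.~Miatello, {\it Strong multiplicity one theorems for locally homogeneous spaces of compact type}, Proc. Amer. Math. Soc. {\bf 148} (2020), 3163--3173.

\bibitem{Ma} I.~G.~Macdonald, {\it The volume of a compact Lie group}, Invent. Math. {\bf 56} (1980), 93--95.

\bibitem{PS} S.~Pujahari, P.~P.~Satpathy, {\it Near isospectrality and spectral rigidity for compact locally symmetric manifolds}, arXiv:2606.09320.

\bibitem{Sch} D.~Schueth, {\it Isospectral manifolds with different local geometries}, J. Reine Angew. Math. {\bf 534} (2001), 41--94.

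\bibitem{Su} C.~J.~Sutton, {\it On the Poisson relation for compact Lie groups}, arXiv:1606.07426.

\bibitem{Wi} D.~V.~Widder, {\it The Laplace transform}, Princeton University Press, 1941.

\bibitem{Yau} S.-T.~Yau, {\it Problem section}, in: Seminar on Differential Geometry, Ann. of Math. Stud. {\bf 102}, Princeton University Press, 1982, 669--706.

\bibitem{Yu} J.~Yu, {\it A strong multiplicity one theorem for dimension data}, arXiv preprint, 2021.

\end{thebibliography}

\end{document}
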